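# On the Generalized Degrees of Freedom and the Constant-Gap Sum Capacity of the $K$-user Symmetric MIMO Gaussian Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $K$-user symmetric $M\times N$ MIMO Gaussian interference channel (IC) with constant gains is considered for every value of $\alpha=\log\mathrm{INR}/\log\mathrm{SNR}$. For almost every channel, the per user generalized degrees of freedom (GDOF) $d(\alpha)$ is obtained explicitly for all $K,M,N$. The main result determines exactly when $Kd(\alpha)\log\mathrm{SNR}$ is within a constant of the sum capacity. If $M^2+N^2>(K-1)MN$, which includes every three-user channel with $M\ne N$, this holds for all $\alpha$. Otherwise, outside three explicit regimes, the capacity falls short by at least a multiple of $\log\log\mathrm{SNR}$, and by at most $O((\log\mathrm{SNR})^{1-\eta})$ for some $\eta>0$.

## I. Introduction

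The GDOF was introduced in [2] together with a one-bit approximation of the two-user capacity. For the two-user MIMO IC [3] and a class of SIMO channels [4], the GDOF again describes the capacity up to a constant. With more users, interference alignment (IA) is needed, and Cadambe and Jafar [5] asked whether such an approximation remains valid.

Mohapatra and Murthy [1] bounded the GDOF of the $K$-user symmetric MIMO IC. For $M\le N$, their bounds meet when $N\ge(K-1)M$, and when $M=N$ and $\alpha\le\frac12$. The single-antenna channel with equal cross gains is treated in [6], [7], and the MIMO channel with finite precision channel knowledge in [8]. At $\alpha=1$, the value $MN/(M+N)$ is achievable [9], the three-user case is solved [10], and many further configurations are settled in [11], [12].

The contributions of this paper are as follows:

1. The GDOF is determined for all $K,M,N,\alpha$, with an outer bound whose error term is $O(1)$ (Theorem 1).
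2. A second outer bound identifies the cases in which no code approaches the GDOF approximation within a constant (Theorem 2).
3. A lattice scheme attains the GDOF in general (Theorem 3). Together with one result of [5], it gives a constant gap in all the cases not covered by Theorem 2 (Theorem 4).

The entropy inequality of [13] underlies both outer bounds. Quiver representations were connected with IA in [14], and sumset inequalities were applied to the IC in [15]. The inner bound combines the monomial alignment of [5], [16] with the energy argument of projection theorems [17].

Logarithms are natural, and $t^+=\max(t,0)$. Section II gives the model, Sections III and IV state the bounds, and Section V discusses them. The proofs are in the Appendix.

## II. Preliminaries

### A. System Model

There are $K\ge2$ users, and receiver $j$ observes

$$\mathbf y_j=\rho^{1/2}\mathbf H_{jj}\mathbf x_j+\rho^{\alpha/2}\sum_{i\ne j}\mathbf H_{ji}\mathbf x_i+\mathbf z_j .$$

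Here $\alpha>0$, the noise is $\mathcal{CN}(\mathbf 0,\mathbf I_N)$, and each input has average power at most one. The matrices $\mathbf H_{ji}\in\mathbb C^{N\times M}$ are constant and known at all nodes. All results hold for Lebesgue almost every channel. Constants may depend on the channel and on $\alpha$, but not on $\rho$ or the block length.

With $C_\Sigma$ the sum capacity, the per user GDOF is $\lim_{\rho\to\infty}C_\Sigma/(K\log\rho)$. Throughout,

$$L=\log\rho,\quad \mu=\min(M,N),\quad \nu=\max(M,N),\quad q=M^2+N^2-(K-1)MN .$$

### B. Structure of the Cross Links

Call $(\mathbf H_{ji})_{i\ne j}$ a *system* of type $(M,N)$. For subspaces $V_i\subseteq\mathbb C^M$, put $W_j=\sum_{i\ne j}\mathbf H_{ji}V_i$. The system is *balanced* if always

$$M\sum_j\dim W_j\ge N\sum_i\dim V_i .$$

It is *stable* if, moreover, equality occurs only when the $V_i$ are all zero or all $\mathbb C^M$. These are King's notions of semistability and stability [18].

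Two block types $(M_b,N_b)$ with sum $(M,N)$ are now defined for $M\le N$. For $M>N$, the roles of the two entries are exchanged.

- If $q\le0$, the types are $(M,N)$ and $(0,0)$. Put $x=N/M$ and $z=M/N$.
- If $q>0$, let $p_0=0$, $p_1=1$ and $p_{t+1}=(K-1)p_t-p_{t-1}$. Take the least $t\ge1$ with $p_{t+1}/p_t\le N/M$. Then $(M_1,N_1)$ is a multiple of $(p_t,p_{t+1})$, and $(M_2,N_2)$ is a multiple of $(p_{t-1},p_t)$. Put $x=p_{t+1}/p_t$ and $z=p_{t-1}/p_t$.

**Lemma 1.** After a change of basis at each node, almost every system is a direct sum of balanced systems of types $(M_1,N_1)$ and $(M_2,N_2)$. If $q>0$, these can be taken to have integer matrices. If $q<0$ or $(K,M,N)=(3,1,1)$, almost every system is stable.

*Proof:* See Appendix A.

### C. Generalized Degrees of Freedom

For $a_1,a_2\in[0,\alpha]$, define

$$V(s)=\sum_bM_b\min(a_b,s)+M(s-\alpha)^+,\qquad U(c)=\sum_bN_b\min(\alpha-a_b,c)+N(c-\alpha)^+,$$

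$$d(\alpha)=\max_{a_1,a_2}\ \min_{0\le c\le1}\Phi_c,\qquad \Phi_c=V(1-c)+U(c).\tag{1}$$

Theorem 4 shows that $d(\alpha)$ is the GDOF. The substitution $a_b\to\alpha-a_b$, $c\to1-c$ shows that it is symmetric in $M$ and $N$. Its value for $N\ge(K-1)M$ is therefore the one found in [1], and only the following range remains.

**Lemma 2.** Let $M\le N<(K-1)M$, $\beta=1-\alpha$ and $\gamma=2\alpha-1$. Then

$$d(\alpha)=\begin{cases}\min\{M\beta+\alpha(N-M)/x,\ M-zM\alpha\},&\alpha\le\frac12,\\ \min\{E_1,E_2,E_3,E_4\},&\frac12\le\alpha\le\frac23,\\ \min\{E_3,E_4,E_5\},&\frac23\le\alpha\le1,\\ \min\left\{M,\ \frac{N+xM(\alpha-1)}{1+x},\ \frac{M+zN(\alpha-1)}{1+z}\right\},&\alpha\ge1,\end{cases}$$

where

$$E_1=M\alpha+\tfrac{\beta(N-M)}x,\qquad E_2=(2-z)M\beta+zN\gamma,\qquad E_3=\tfrac{N\gamma+(2x+1)M\beta}{1+x},$$

$$E_4=M\beta+\tfrac{M\alpha}{1+z},\qquad E_5=\tfrac{M\gamma+(1+2z)M\beta+\beta(N-M)/x}{1+z}.$$

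*Proof:* See Appendix B.

In particular, for $q\le0$ and $\alpha_0=\frac{\mu+\nu}{\mu+2\nu}$,

$$d(\alpha)=\begin{cases}\mu-\frac{\mu^2}{\nu}\min(\alpha,1-\alpha),&\alpha\le\alpha_0,\\ \mu(1-\alpha)^++\frac{MN}{M+N}\alpha,&\alpha_0\le\alpha\le1+\mu/\nu,\\ \mu,&\alpha\ge1+\mu/\nu.\end{cases}\tag{2}$$

## III. Outer Bound

**Theorem 1.** $C_\Sigma\le Kd(\alpha)L+O(1)$.

*Proof:* See Appendix D.

When $q\le0$, the cross links have transcendental invariants. A code close to Theorem 1 must be nearly invariant under multiplication by these invariants, and hence under multiplication by any bounded matrix. The desired signal is then absorbed by the interference. This leads to the next bound.

**Theorem 2.** Let $q\le0$, and suppose that none of the following holds:

1. $\alpha>1+\mu/\nu$;
2. $M=N$ and $\alpha\le\frac12$;
3. $K=3$, $M=N\ge2$ and $\alpha=1$.

Then $C_\Sigma\le Kd(\alpha)L-c\log L$ for some $c>0$ and all large $\rho$.

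*Proof:* See Appendix E.

Two lemmas are needed in the proofs.

**Lemma 3** ([13]). Let $X_1,\dots,X_K\in\mathbb C^M$ be independent, with finite second moments and finite differential entropies. Let $\mathbf B_k$ be surjective linear maps of $X=(X_1,\dots,X_K)$, and let $d_i,c_k\ge0$. Suppose that

$$\sum_id_i\dim V_i\le\sum_kc_k\dim\mathbf B_k(V_1\times\dots\times V_K)$$

for all subspaces $V_i$, with equality when all $V_i=\mathbb C^M$. Then $\sum_id_ih(X_i)-\sum_kc_kh(\mathbf B_kX)$ is bounded above independently of the distributions.

The statement in [13] is over $\mathbb R$. Complex subspaces suffice because the left side minus the right side is supermodular. Its largest real maximizer is thus unique, and so invariant under multiplication by $\sqrt{-1}$.

The height of a polynomial is the largest modulus of a coefficient.

**Lemma 4.**

(a) For almost every $\mathbf h\in\mathbb C^p$ there is $c>0$ such that $|P(\mathbf h)|\ge c(3T)^{-(k+1)^{p+3}}$ for all nonzero integer polynomials of degree at most $k$ and height at most $T$.

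(b) For any $\lambda_1,\dots,\lambda_r$ outside a fixed null subset of $\mathbb C$, there is $C$ with the following property. If $k\ge C$ and $h\ge Ck$, some integer polynomial of degree at most $k$ and height at most $e^h$ satisfies $e^{-Ckh}\le|P(\lambda_i)|\le e^{-kh/C}$ for all $i$.

*Proof:* See Appendix C.

## IV. Inner Bound

### A. Known Results

In case 3 of Theorem 2, Cadambe and Jafar [5] proved that $C_\Sigma=\frac{3M}2L+O(1)$.

### B. Lattice Alignment

Each user superimposes finitely many lattice signals, multiplied by random scalars common to all users. The interference stays aligned, and averaging over the scalars removes the need for an outage set of SNR values.

**Theorem 3.** For some $\eta>0$, $C_\Sigma\ge Kd(\alpha)L-O(L^{1-\eta})$. The error is $O(1)$ if $q>0$, and also in cases 1 and 2 of Theorem 2.

*Proof:* See Appendix F.

### C. Tightness of the Bounds

Combining these statements gives the main result.

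**Theorem 4.** For all $K,M,N,\alpha$ and almost every channel, the per user GDOF is $d(\alpha)$. Moreover,

$$C_\Sigma=Kd(\alpha)\log\rho+O(1)$$

if and only if $q>0$ or one of the three cases listed in Theorem 2 holds. In every other case, there are $c,\eta>0$ such that, for all large $\rho$,

$$c\log\log\rho\le Kd(\alpha)\log\rho-C_\Sigma\le(\log\rho)^{1-\eta}.$$

## V. Discussion on the Bounds

### A. Comparison with Existing Results

1. If $M<N<(K-1)M$ and $\alpha\le\frac12$, then $d(\alpha)$ lies strictly between the Han–Kobayashi value $M(1-\alpha)+\alpha\frac{N-M}{K-1}$ and the side information bound $M(1-\alpha)+\alpha(N-M)$ of [1].
2. At $\alpha=1$, Lemma 2 gives $\min\{\frac N{1+x},\frac M{1+z}\}$, in agreement with [10], [12]. For $q\le0$ this is $MN/(M+N)$, as anticipated in [11].
3. The constant gap in [7] excludes an outage set of gains. Theorem 4 excludes no SNR values, but its constant depends on the channel.

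### B. Numerical Example

For $(M,N)=(2,3)$ and any $K\ge3$, the GDOF is piecewise linear with corners

$$(0,2),\quad(\tfrac12,\tfrac43),\quad(\tfrac58,\tfrac32),\quad(1,\tfrac65),\quad(\tfrac53,2),$$

and equals $2$ thereafter. For $K=3$ and $\alpha=\frac12$, the inner bound of [1] is $\frac54$. Although the curve does not depend on $K$, the gap does. It is bounded for $K=3$, and it tends to infinity for $K\ge4$ and $0<\alpha\le\frac53$.

## VI. Conclusion

The GDOF of the symmetric MIMO IC was determined, along with all parameters for which it gives the sum capacity to within a constant. In the other cases, the exact order of growth of the gap is not determined here.

## Appendix

### A. Proof of Lemma 1

Transposition preserves balance and stability, as is seen by passing to annihilators. Hence let $M\le N$.

*Case $q>0$.* The argument uses reflection functors [19]. Given a balanced system of type $(p_t,p_{t+1})$, the matrices leaving transmitter $j$ define an injection $\mathbb C^{p_t}\to\bigoplus_{i\ne j}\mathbb C^{p_{t+1}}$. Taking its cokernel as the space of receiver $j$ gives a system of type $(p_{t+1},p_{t+2})$.

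This system is balanced. Indeed, let $V_j'$ be the preimage of $\bigoplus_{i\ne j}V_i$ under the injection. Balance of the old system gives

$$\sum\dim W_j=(K-1)\sum\dim V_i-\sum\dim V_j'\ge\frac{p_{t+2}}{p_{t+1}}\sum\dim V_i .$$

Starting from type $(0,1)$ produces balanced rational systems $P_0,P_1,\dots$.

If $N\ge(K-1)M$, a generic system is a direct sum of copies of $P_1$ and $P_0$. Otherwise, the kernels of the maps $[\mathbf H_{ji}]_{i\ne j}$ form a generic system of type $((K-1)M-N,M)$. This type has the same $q$, and $q>0$ gives $(K-1)M-N<M$. The original system is recovered by the cokernel construction, which respects direct sums. By induction, it is a sum of copies of $P_t$ and $P_{t-1}$. Sums of copies of a balanced system are balanced, and rescaling clears denominators.

*Case $q\le0$.* Suppose that a generic system admits subspaces with $\dim V_i=v_i$ and $\dim W_j=N-u_j$. Counting parameters and equations, as in [20], gives

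$$\sum_iv_i(M-v_i)+\sum_ju_j(N-u_j)\ge\sum_{i\ne j}v_iu_j .$$

Let $M\bar v$ and $N\bar u$ be the averages of the $v_i$ and $u_j$. Since $v^2+u^2-uv$ is convex,

$$M^2\bar v(1-\bar v)+N^2\bar u(1-\bar u)\ge(K-1)MN\bar v\bar u .$$

Imbalance means $\bar v+\bar u>1$, which forces $q\bar v\bar u>0$, a contradiction. Equality in the definition of balance means $\bar v+\bar u=1$. For $q<0$ this forces $\bar v\bar u=0$, which proves stability. For $(3,1,1)$, every nonempty proper set of transmitters reaches a larger number of receivers. ∎

### B. Proof of Lemma 2

Here $N_1=xM_1$, $M_2=zN_2$, $z\le1\le x$, $xz\le1$ and $z(1+x)\ge1$. For $q>0$, these follow from $t\ge2$ and $p_t^2-p_{t-1}p_{t+1}=1$.

The function $\Phi_c$ is concave in $c$ between the points $0,\beta,\alpha,1$, so only these values matter. For $\alpha\le1$, $\Phi_1\ge\Phi_\alpha$. For $\alpha\le\frac12$, also $\Phi_\beta\ge\Phi_\alpha$.

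Each weighted sum below is a concave piecewise linear function of $a_1$ plus one of $a_2$. By the relations above, its slopes show that it is maximal on the indicated set. Dividing the maximum by the total weight gives the indicated upper bound on $d(\alpha)$.

| Range of $\alpha$ | Weighted sum | $a_1$ | $a_2$ | Bound |
|---|---|---|---|---|
| $(0,\frac12]$ | $(x-1)\Phi_0+\Phi_\alpha$ | $[0,\alpha]$ | $0$ | first term |
| $(0,\frac12]$ | $(1-z)\Phi_0+z\Phi_\alpha$ | $\alpha$ | $[0,\alpha]$ | second term |
| $[\frac12,\frac23]$ | $(x-1)\Phi_0+\Phi_\beta$ | $[\gamma,\beta]$ | $\gamma$ | $E_1$ |
| $[\frac12,\frac23]$ | $(1-z)\Phi_0+z\Phi_\alpha$ | $\beta$ | $[\gamma,\beta]$ | $E_2$ |
| $[\frac12,1]$ | $x\Phi_0+\Phi_\alpha$ | $[\beta,\alpha]$ | $\beta$ | $E_3$ |
| $[\frac12,1]$ | $\Phi_0+z\Phi_\alpha$ | $\alpha$ | $[\beta,\alpha]$ | $E_4$ |
| $[\frac23,1]$ | $(1-\frac1x+z)\Phi_0+(\frac1x-z)\Phi_\beta+z\Phi_\alpha$ | $[\gamma,\alpha]$ | $[\beta,\gamma]$ | $E_5$ |
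| $[1,2]$ | $x\Phi_0+\Phi_1$ | $[\alpha-1,1]$ | $\alpha-1$ | second term |
| $[1,2]$ | $\Phi_0+z\Phi_1$ | $1$ | $[\alpha-1,1]$ | third term |

It remains to attain one of the bounds.

For $\alpha\le\frac23$, the listed segments form a path along which $\Phi_0-\Phi_\alpha$ changes sign. On it $\Phi_\beta\ge\Phi_\alpha$, with equality in the row of $E_1$. At the crossing, $\min_c\Phi_c$ equals the bound of the current row.

For $\frac23\le\alpha\le1$, start at $(\beta,\beta)$, where $\Phi_0\le\Phi_\alpha$. Raise $a_1$, and then $a_2$, as far as $a_b\le\alpha$ and $\Phi_\beta\ge\Phi_0$ allow. The first leg lies in the row of $E_3$. The second lies in the row of $E_4$, or in that of $E_5$ with $\Phi_\beta=\Phi_0$. At the end $\Phi_\alpha=2M\beta\le\Phi_0$, so a crossing again occurs.

For $1\le\alpha\le2$, the path starts with $\Phi_0\le\Phi_1$. Either a crossing occurs, or it ends with $\Phi_0=M\le\Phi_1$. For $\alpha\ge2$, take $a_1=a_2=1$. The bound $\Phi_0\le M$ always holds. ∎

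### C. Proof of Lemma 4

(a) A nonzero integer polynomial has supremum at least one on any ball containing the unit polydisc. By the multivariate Remez inequality [21], the part of this ball where $|P|<\delta$ has measure $O(\delta^{1/k})$. There are at most $(3T)^{(k+1)^p}$ polynomials for each $(k,T)$, so the Borel–Cantelli lemma applies.

(b) The pigeonhole principle in $\mathbb R^{2r}$ gives a nonzero $P$ obeying the upper bound. The lower bound follows Mahler [22]. By Borel–Cantelli, almost every $\lambda$ is at distance at least $c(3T)^{-2k}$ from the roots of all irreducible $P$ of degree $k$ and height $T$. For the nearest root $\xi$,

$$|P(\lambda)|\ge2^{-k}|P'(\xi)|\,|\lambda-\xi| .$$

The resultant of $P$ and $P'$ is a nonzero integer, so $|P'(\xi)|\ge(2kT)^{-O(k)}$. Thus $\log|P(\lambda)|\ge-Ck(k+\log T)$. This extends to reducible $P$, since the Mahler measure is multiplicative and is within a factor $e^{O(k)}$ of the height. ∎

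### D. Proof of Theorem 1

For a random array $U$ with one column for each of $n$ channel uses, let $[U]$ be obtained by rounding real and imaginary parts. Put $\mathcal H(U)=H([U])/n$. Joint and conditional versions also refer to rounded arrays. The signs $\lesssim$ and $\approx$ hide additive constants.

An integer array with second moment $O(n)$ has entropy $O(n)$. This and a count of cells give the following facts.

- $\mathcal H(\mathbf AU+W\mid U)\lesssim0$ if $\mathbf A$ is bounded and $\mathbb E\|W\|^2=O(n)$. Translations change $\mathcal H$ by $O(1)$.
- $\mathcal H(\mathbf AU\mid U)\lesssim\sum_k2(\log\sigma_k)^+$, where $\sigma_k$ are the singular values of $\mathbf A$.
- $h(U+Z)/n\approx\mathcal H(U)$ for independent standard Gaussian noise $Z$.

Lemma 3 also holds for arrays, with $\mathcal H$ in place of $h$. To see this, let $\tilde X_i$ be $[X_i]$ plus independent uniform dither, so that $h(\tilde X_i)=n\mathcal H(X_i)$ and $h(\mathbf B\tilde X)/n\lesssim\mathcal H(\mathbf BX)$. Apply the lemma to each column, conditioned on all earlier columns of $\tilde X$, and sum.

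For a reliable code with average rate $R=\frac1K\sum R_j$, put

$$\mathbf s_j=\sum_{i\ne j}\mathbf H_{ji}\mathbf x_i,\quad X_i=\rho^{\alpha/2}\mathbf x_i,\quad S_j=\rho^{\alpha/2}\mathbf s_j,\quad Y_j=\rho^{1/2}\mathbf H_{jj}\mathbf x_j+S_j .$$

Let $f(s)$ and $g(s)$ be the averages over users of $\mathcal H(\rho^{s/2}\mathbf x_i)$ and $\mathcal H(\rho^{s/2}\mathbf s_j)$. Both are $O(1)$ for $s\le0$. Fano's inequality gives

$$R_j\lesssim\mathcal H(Y_j)-\mathcal H(S_j).\tag{3}$$

Since $\mathcal H(Y_j)\lesssim NcL+\mathcal H(\rho^{-c/2}Y_j)$, it follows that

$$R\lesssim f(1-c)+NcL+g(\alpha-c)-g(\alpha),\qquad c\ge0.\tag{4}$$

Use the bases of Lemma 1, with superscripts denoting blocks. Partition $[0,\alpha]$ at those of the points $1-\alpha$, $2\alpha-1$, $\alpha-1$, $1$ that lie in it. For each resulting interval $[s,s']$, define $M_2t_2L$ and $M_1t_1L$, respectively, as the averages over $i$ of

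$$\mathcal H\big(\rho^{s'/2}\mathbf x_i^{(2)}\mid\rho^{s/2}\mathbf x_i\big)\quad\text{and}\quad\mathcal H\big(\rho^{s'/2}\mathbf x_i^{(1)}\mid\rho^{s'/2}\mathbf x_i^{(2)},\rho^{s/2}\mathbf x_i\big).$$

Set $t_b=0$ if $M_b=0$. After an adjustment of $O(1/L)$, $0\le t_b\le s'-s$.

Expand $\mathcal H(\rho^{s'/2}\mathbf s_j\mid\rho^{s/2}\mathbf s_j)$ into its two blocks, and condition each on the variables above for all $i$. The users remain independent under this conditioning. Lemma 3 for the two balanced blocks gives

$$f(s')-f(s)\approx L\sum_bM_bt_b,\qquad g(s')-g(s)\gtrsim L\sum_bN_bt_b.\tag{5}$$

Let $a_b$ be the sum of $t_b$ over the intervals. For $c\in\{0,1-\alpha,\alpha,1\}\cap[0,1]$, summing (5) yields

$$f(1-c)\lesssim V(1-c)L,\qquad NcL+g(\alpha-c)-g(\alpha)\lesssim U(c)L .$$

By piecewise concavity, one of these values of $c$ minimizes $\Phi_c$. Now (4) proves the theorem. ∎

### E. Proof of Theorem 2

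Let $\Delta=1+(Kd(\alpha)L-C_\Sigma)^+$, and take a code with sum rate at least $C_\Sigma-1$. In this appendix, $\lesssim$ and $\approx$ hide terms $O(\Delta)$. It suffices to prove $\Delta\ge c\log L$.

**Step 1: The entropy inequality is nearly tight.** Taking $c\in\{0,1-\alpha,\alpha,1\}$ in (4) gives

$$\begin{aligned}\text{(i)}\quad&R\lesssim f(\alpha)+\mu(1-\alpha)^+L,\\ \text{(ii)}\quad&R\lesssim(N\alpha+\mu(1-\alpha)^+)L-g(\alpha),\\ \text{(iii)}\quad&R\lesssim f(\alpha)-g(\alpha)+(N\alpha+\mu(1-2\alpha)^+)L\qquad(\alpha\le1).\end{aligned}$$

For $\alpha\ge\alpha_0$, form $N$(i)$+M$(ii). For $\alpha\le\alpha_0$, form $(N-M)$(i)$+M$(iii) if $M\le N$, and $(M-N)$(ii)$+N$(iii) otherwise. Comparison with (2) gives, in each case,

$$M\sum_j\mathcal H(S_j)\lesssim N\sum_i\mathcal H(X_i).\tag{6}$$

**Step 2: Sumset rules.** For independent copies of $U$ and $V$, put

$$\|U\|_V=\mathcal H(U+V)-\mathcal H(V)\approx I(U;[U+V])/n .$$

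Write $U\prec V$ if $\|U\|_V=O(\Delta)$. The following rules are the entropic Ruzsa calculus [23].

1. By data processing, $U\prec V$ implies $U\prec V+W$ for $W$ independent of $V$, and $\mathbf AU\prec\mathbf AV$ for fixed $\mathbf A$.
2. Consequently, $\prec$ is transitive, and $U,U'\prec V$ implies $U+U'\prec V$ for independent $U,U'$.
3. If $U\prec V$ and $\mathcal H(U)\gtrsim\mathcal H(V)$, then $V\prec U$.
4. By subadditivity, $U\prec V$ and $U'\prec V'$ imply $(U,U')\prec(V,V')$ for independent $V,V'$, even if $U,U'$ are dependent.
5. If $V\prec V$, then $-V\prec V$ by Ruzsa's triangle inequality. By rules 1, 2 and 4, fixed integer combinations of possibly dependent variables $\prec V$ are then $\prec V$.

**Step 3: Cost of a linear computation.** Suppose that $\Xi\prec\Xi$ and that $\mathbf B\Xi\prec\Xi$ for all $\mathbf B$ in a fixed finite set. A *program* is a sequence $\mathbf G_1=\mathbf I,\mathbf G_2,\dots,\mathbf G_t$ in which each later term is $\pm\mathbf G_i\pm\mathbf G_j$ or $\mathbf B\mathbf G_i$ for earlier terms $\mathbf G_i,\mathbf G_j$. Then

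$$\|\mathbf G_t\Xi\|_\Xi=O(t\Delta).\tag{7}$$

To prove this, let $Z_k=\mathbf G_k\Xi+\Xi_k$ with independent copies $\Xi_k$. Subtracting the corresponding combination of earlier $Z$'s from $Z_k$ cancels $\Xi$. Hence $\mathcal H(Z_k\mid Z_1,\dots,Z_{k-1})\lesssim\mathcal H(\Xi)$, and

$$\mathcal H(Z_1,\dots,Z_t)\le t\mathcal H(\Xi)+O(t\Delta).$$

On the other hand, conditioning on $\Xi$ and $\Xi_t$ shows that the same entropy is at least $\mathcal H(Z_t)+(t-1)\mathcal H(\Xi)-O(t)$. This proves (7).

The method of Straus [24] computes an integer combination of $J$ earlier terms, with coefficients below $2^\ell$ in modulus, in $O(2^J+\ell)$ steps. One tabulates all subset sums and applies Horner's rule to the binary digits, treating the two signs separately.

**Step 4: Stable systems.** Assume here and in Steps 5 and 6 that the system is stable, and put $\tau=f(\alpha)/M$.

By Lemma 3, $N\sum\mathcal H(X_i)\lesssim M\sum\mathcal H(S_j)$. Fix a nonzero linear map $\mathbf B$ of $X=(X_1,\dots,X_K)$. Add $\epsilon\mathcal H(\mathbf BX)/\operatorname{rank}\mathbf B$ to the right side, and add either $\epsilon\mathcal H(X_i)/M$ or $\epsilon\mathcal H(S_j)/N$ to the left. By stability, the hypothesis of Lemma 3 persists for a small fixed $\epsilon>0$. Subtracting (6), and then taking $\mathbf BX=X_{i'}$ or $S_{j'}$, gives

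$$\mathcal H(X_i)\approx M\tau,\qquad\mathcal H(S_j)\approx N\tau,\qquad\mathcal H(\mathbf BX)\gtrsim\tau\operatorname{rank}\mathbf B.\tag{8}$$

It is claimed that

$$\mathbf H_{ji}X_i\prec S_j\qquad(i\ne j).\tag{9}$$

If $N\le(K-2)M$, then $S_j-\mathbf H_{ji}X_i$ is a linear image of $X$ of rank $N$. By (8), $\mathbf H_{ji}X_i\prec S_j-\mathbf H_{ji}X_i$, and rule 1 gives (9).

Otherwise $(K-2)M<N<(K-1)M$. Fix $i$, and let $j\mapsto j'$ be a permutation without fixed points of the indices other than $i$. Put $S_j^-=S_j-\mathbf H_{jj'}X_{j'}$, which is an injective linear image of $(X_l)_{l\ne j,j'}$. Let $T_j$ be the image of $S_j$ modulo the range of this injection. It is a function of $X_{j'}$, of rank $r=N-(K-2)M$.

Since $\mathcal H(S_j\mid T_j)\gtrsim\mathcal H(S_j^-)$, (8) gives

$$\mathcal H(T_j)\approx r\tau,\qquad\mathcal H(S_j\mid T_j)\approx\mathcal H(S_j^-).$$

Apply a linear map taking $S_j^-$ to $X_i$, and let $U_j$ be the image of $\mathbf H_{jj'}X_{j'}$. Data processing gives $\mathcal H(X_i+U_j\mid T_j)\lesssim\mathcal H(X_i)$. The pairs $(U_j,T_j)$ and $X_i$ are mutually independent. With $U=\sum_jU_j$ and $T=(T_j)_j$, rule 2 applied conditionally gives

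$$\mathcal H(X_i+U\mid T)\lesssim\mathcal H(X_i).$$

On the kernel of $T_j$, the linear map $U_j$ has range $\mathbf H_{ji}^{-1}\big(\sum_{l\ne i,j}\operatorname{im}\mathbf H_{jl}\big)$. These $K-1$ subspaces are in general position and have dimension $(K-1)M-N$. Since $q\le0$, this is at least $M^2/N>M/(K-1)$, so they span $\mathbb C^M$.

Thus $(U,T)$ has rank $M+(K-1)r$, and (8) gives $\mathcal H(U\mid T)\gtrsim M\tau$. Rules 3 and 2, applied conditionally on $T$, now show for an independent copy $X_i'$ that

$$\mathcal H(X_i+X_i')\lesssim\mathcal H(X_i+X_i'+U\mid T)\lesssim\mathcal H(U\mid T)\lesssim\mathcal H(X_i).$$

Hence $X_i\prec X_i$, and rule 1 gives (9). In both cases, rule 2 gives $S_j\prec S_j$.

**Step 5: A ring of approximate symmetries.** By King's criterion [18] and the determinantal description of semi-invariants [25], a balanced system has the following property. For some $u,v$ with $uM=vN$, there are $v\times u$ matrices $\mathbf T_{ji}$ such that the block matrix $\Theta=(\mathbf T_{ji}\otimes\mathbf H_{ji})$, with zero diagonal blocks, is invertible. By Zariski density, the $\mathbf T_{ji}$ can be taken to be integer matrices.

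Let $\bar X$ consist of $u$ copies of each $X_i$, and $\bar S$ of $v$ copies of each $S_j$, all independent. By (9) and rules 4 and 5, $\Theta\bar X\prec\bar S$. Their entropies agree by (8), so also $\bar S\prec\Theta\bar X$. Therefore $\Theta^{-1}\bar S\prec\bar X$, and $\Xi=(\bar X,\bar S)$ satisfies $\Xi\prec\Xi$.

Let $\mathcal R$ be the ring of matrices acting on $\Xi$ generated by $\Theta$, $\Theta^{-1}$, the blocks $\mathbf H_{ji}$, and the identity blocks between copies of the same variable. Each generator is padded with zeros. By Step 2, $\mathbf B\Xi\prec\Xi$ for every fixed $\mathbf B\in\mathcal R$.

A subspace invariant under $\mathcal R$ consists of $u$ copies of spaces $V_i$ and $v$ copies of spaces $W_j'\supseteq W_j$. Invariance under $\Theta^{\pm1}$ gives $u\sum\dim V_i=v\sum\dim W_j'$, so stability makes the subspace trivial. By Burnside's theorem, $\mathcal R$ spans the full complex matrix algebra. It is therefore a prime ring with a polynomial identity, and its centre consists of scalars.

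By Posner's theorem [26], the central localization of such a ring is a finite-dimensional central simple algebra. If all the central scalars were rational, $\mathcal R$ would thus be conjugate to a ring of matrices with algebraic entries. The system would then have algebraic entries in suitable bases. Such systems form a null set, since they lie in countably many orbits of dimension at most

$$K(M^2+N^2)-1<K(K-1)MN .$$

Hence $\lambda\mathbf I\in\mathcal R$ for some nonconstant rational function $\lambda$ of the cross gains, with rational coefficients. There are only countably many such functions. For almost every channel, $\lambda$ is therefore nonreal and satisfies Lemma 4(b).

**Step 6: Absorption of the desired signal.** Take $k=\lfloor c_1\log L\rfloor$ with $c_1$ small, and $h=L/k^2$. Lemma 4(b) gives $\varepsilon=P(\lambda)$ with $\log(1/|\varepsilon|)=\Theta(L/k)$. Choose $J=O(k)$ with $|\varepsilon|^J\le\rho^{-\alpha}$.

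Since $\mathbb Z+\mathbb Z\lambda$ is a lattice in $\mathbb C$, greedy expansion writes any bounded complex number as

$$\sum_{j=0}^J(d_j+d_j'\lambda)\varepsilon^j+O(\rho^{-\alpha}),$$

with integers $d_j,d_j'=O(1/|\varepsilon|)$. By Step 3, the powers of $\varepsilon$ take $O(J(2^k+h))$ steps. The displayed combination takes $O(4^J+L/k)$ more. For small $c_1$, the total is $O(L/\log L)$.

Expand a bounded matrix $\mathbf G$ in a fixed complex basis contained in $\mathcal R$, and approximate each coefficient in this way. The error applied to $\Xi$ has bounded power. Hence (7) gives

$$\|\mathbf G\Xi\|_\Xi=O(\Delta L/\log L),\tag{10}$$

uniformly over bounded sets of matrices $\mathbf G$.

Let $\mathbf J$ multiply the range of $\mathbf H_{jj}$ by $\rho^{-(1-\alpha)^+/2}$ and fix its orthogonal complement. Then $\mathbf JY_j=\mathbf G'X_j+\mathbf JS_j$, where $\mathbf G'$ and $\mathbf J$ are bounded and $X_j,S_j$ are independent. By (10), with an independent copy $S_j'$,

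$$\mathcal H(\mathbf JY_j)\lesssim\mathcal H(\mathbf JY_j+S_j')\le\mathcal H(S_j)+O(\Delta L/\log L).$$

Also $\mathcal H(Y_j)\lesssim\mathcal H(\mathbf JY_j)+\mu(1-\alpha)^+L$. Thus (3) gives

$$d(\alpha)L\le\mu(1-\alpha)^+L+O(\Delta L/\log L).$$

Outside case 2, (2) shows that $d(\alpha)>\mu(1-\alpha)^+$. Hence $\Delta\ge c\log L$.

**Step 7: The remaining systems.** The equation $q=0$ has integer solutions only for $K=3$ and $M=N$. It remains to treat $K=3$, $M=N\ge2$, $\frac12<\alpha\le2$ and $\alpha\ne1$.

Here $\mathcal H(S_j)\gtrsim\mathcal H(X_i)$ for all $i\ne j$, and (6) makes all these inequalities tight. Thus $\mathbf H_{ji}X_i\prec\mathbf H_{jl}X_l$ for distinct $i,j,l$. It follows that $X_1\prec X_1$ and $\mathbf AX_1\prec X_1$, where

$$\mathbf A=\mathbf H_{21}^{-1}\mathbf H_{23}\mathbf H_{13}^{-1}\mathbf H_{12}\mathbf H_{32}^{-1}\mathbf H_{31}.$$

Let $\sigma=\min(1-\alpha,2\alpha-1)$ if $\alpha<1$, and $\sigma=\alpha-1$ otherwise, so that $2d(\alpha)=M(1+\sigma)$. Add the two instances of (4) with $c=1-\alpha,\alpha$ in the first case, and $c=0,1$ in the second. Using (5),

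$$2R\lesssim ML+f(\sigma)-[f(\alpha)-f(\alpha-\sigma)].$$

Each $f_i(s)=\mathcal H(\rho^{s/2}\mathbf x_i)$ has increments between $0$ and $ML$ per unit of $s$, up to constants. Therefore

$$f_1(s)\approx MsL\quad(0\le s\le\sigma),\qquad f_1(\alpha)\approx f_1(\alpha-\sigma).$$

Almost surely, $\mathbf A$ is diagonalizable and its eigenvalues satisfy Lemma 4(b). Take $k$ as before, $h=\sigma L/(2Ck)$ and $s=\sigma/C^2$. Then

$$\|P(\mathbf A)\|=O(\rho^{-s/2}),\qquad\|P(\mathbf A)^{-1}\|=O(\rho^{\sigma/2}),$$

and $P(\mathbf A)$ has a program of length $O(L/\log L)$.

For an independent copy $X_1'$, the sum $X_1+P(\mathbf A)X_1'$ determines $\rho^{s/2}\mathbf x_1$ up to bounded power. Given $X_1$, it has entropy $\gtrsim f_1(\alpha-\sigma)$. By (7),

$$f_1(s)+f_1(\alpha-\sigma)\lesssim\mathcal H(X_1+P(\mathbf A)X_1')\le f_1(\alpha)+O(\Delta L/\log L).$$

Hence $MsL=O(\Delta L/\log L)$, and again $\Delta\ge c\log L$. ∎

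### F. Proof of Theorem 3

If $q>0$, work in the bases of Lemma 1, chosen measurably, and put $\Gamma=\Gamma'=\{1\}$. This alters powers and noise levels by constant factors only. The transformed direct matrices satisfy Lemma 4(a) almost surely.

If $q\le0$, fix $D\ge1$. Let $\Gamma$ be the set of monomials in the cross gains with all exponents below $D$, and $\Gamma'$ the set with all exponents at most $D$.

Put $m=|\Gamma|$ and $m'=|\Gamma'|$. Below, $A$ denotes quantities of size $(2m)^{O(1)}$, and $C$ quantities of size $e^A$. Choose $a_b\ge0$ with $a_b'=a_bm'/m\le\alpha$, and let $U'$ be $U$ formed with $a_b'$. It will be shown that every user achieves the rate

$$L\min_{0\le c\le1}[V(1-c)+U'(c)]-A.\tag{11}$$

This implies the theorem as follows.

- If $q>0$, then $m=m'=1$, and (11) gives $d(\alpha)L-O(1)$.
- If $q\le0$, multiply the optimizer of (1) by $m/m'$. The loss is $O(L/D)+(2D)^{O(1)}$, and $D$ is taken to be a small power of $L$.
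- If $q\le0$ and $\alpha>1+\mu/\nu$, take $a_1=\mu/M$ and a large fixed $D$. Then $V(1)=\mu\le U'(1)$, and concavity in $c$ gives the rate $\mu L-O(1)$.
- If $M=N$ and $\alpha\le\frac12$, take $a_b=0$ and $D=1$.

**Signals.** Let $r$ be an integer of size $A$, chosen below, and put $Q_b=\lceil\rho^{a_b/(rm)}\rceil$. A $\Gamma$-digit in block $b$ is $Q_b^{-1}\sum_{\omega\in\Gamma}n_\omega\omega$, with independent $n_\omega$ uniform on $\{1,\dots,Q_b\}$. User $i$ sends

$$\mathbf x_i=c_0\Big(\sum_b\sum_{l=1}^r\theta_{bl}\boldsymbol\xi_{ibl}+\rho^{-\alpha/2}\mathbf g_i\Big).$$

The vector $\boldsymbol\xi_{ibl}$ has independent $\Gamma$-digits in block $b$ and zeros elsewhere. The $\mathbf g_i$ and $\theta_{bl}$ are independent standard complex Gaussians, and $c_0=1/C$ enforces the power constraint. Treating $\theta$ as a common time-sharing variable, random coding achieves $I(\mathbf x_j;\mathbf y_j\mid\theta)$ for all users simultaneously.

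Let receiver $j$ add the artificial noise $c_0\rho^{\alpha/2}\sum\theta_{bl}\boldsymbol\eta_{bl}$, where $\boldsymbol\eta_{bl}$ has independent $\Gamma'$-digits in block $b$. Each of the $N_b$ coordinates of $\boldsymbol\eta_{bl}+\sum_{i\ne j}\mathbf H_{ji}\boldsymbol\xi_{ibl}$ takes at most $O(Q_b)^{m'}$ values. The interfering Gaussian parts arrive with bounded power. If $\tilde{\mathbf y}$ is the degraded output with the other users' signals deleted, then

$$I(\mathbf x_j;\mathbf y_j\mid\theta)\ge h(\tilde{\mathbf y}\mid\theta)-L\sum_bN_ba_b'-A.\tag{12}$$

**Averaging over $\theta$.** Take two copies of $\tilde{\mathbf y}$ that are independent given $\theta$. Let $\delta_{bl}\in\mathbb Z^{n_b}$, where $n_b=mM_b+m'N_b$, be the difference of the integers defining $(\boldsymbol\xi_{jbl},\boldsymbol\eta_{bl})$ in the two copies. Each value of $\delta_{bl}$ has probability at most $Q_b^{-n_b}$.

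Let $\Psi_b$ map such integers to the corresponding combinations of monomials in $\mathbb C^M\oplus\mathbb C^N$. Put $\mathbf H=\mathbf H_{jj}$ and $\mathbf G=[\rho^{1/2}\mathbf H\ \ \rho^{\alpha/2}\mathbf I]$. Given the $\delta_{bl}$, the difference of the two copies is Gaussian with covariance

$$\Sigma=2\mathbf I+2c_0^2\rho^{1-\alpha}\mathbf H\mathbf H^*+c_0^2\sum_{b,l}Q_b^{-2}\mathbf G\Psi_b\delta_{bl}\delta_{bl}^T\Psi_b^*\mathbf G^* .$$

Its density at zero is $\mathbb E\int p(\tilde{\mathbf y}\mid\theta)^2$. Jensen's inequality therefore gives

$$h(\tilde{\mathbf y}\mid\theta)\ge-\log\mathbb E[1/\det\Sigma].\tag{13}$$

**Counting differences.** Let $\mathcal S_b\subseteq\mathbb Q^{n_b}$ be a subspace of dimension $s_b$, and let $\Lambda_b\ge1$ be the covolume of its integer points. When the $\delta_{bl}$ span $\mathcal S_b$, let $\kappa_bQ_b^{s_b}$ be the largest volume spanned by $s_b$ of them. Note that $\kappa_b\le C$.

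By Cramer's rule, every $\delta_{bl}$ is a combination of a maximizing tuple with coefficients in $[-1,1]$. Given that tuple, each remaining vector thus has at most $C\kappa_bQ_b^{s_b}/\Lambda_b$ possible values. The same argument, applied to all integer points of $\mathcal S_b\cap[-Q_b,Q_b]^{n_b}$, shows that each member of the tuple has at most $CQ_b^{s_b}/\Lambda_b$ values. Hence, for $r\ge n_b+2N$,

$$\mathbb E\big[\kappa_b^{-2N};\ \operatorname{span}_l\delta_{bl}=\mathcal S_b\big]\le CQ_b^{-r(n_b-s_b)}\Lambda_b^{-r}.\tag{14}$$

By Minkowski's second theorem, $\mathcal S_b$ has a basis of integer vectors $\mathbf u_{bk}$ of norm at most $C\Lambda_b$. On $\mathcal S_b$, the least eigenvalue of $Q_b^{-2}\sum_l\delta_{bl}\delta_{bl}^T$ is at least $\kappa_b^2/C$. Consequently,

$$\det\Sigma\ge\frac FC\prod_b\Big(\frac{\kappa_b}{\Lambda_b}\Big)^{2N},\qquad F=\det(\mathbf I+\mathbf W\mathbf W^*),\tag{15}$$

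where $\mathbf W$ consists of the columns of $\rho^{(1-\alpha)/2}\mathbf H$ and the vectors $\mathbf G\Psi_b\mathbf u_{bk}$.

**Bounding $F$.** Let $\mathcal E_b$ be the complex span of $\Psi_b\mathcal S_b$, and write $\dim\mathcal E_b=v_b+w_b$. For $\alpha\le1$, $v_b$ is the dimension of its projection on $\mathbb C^M$. For $\alpha>1$, $w_b$ is the dimension of its projection on $\mathbb C^N$.

A vector in a $v$-dimensional subspace is determined by $v$ of its coordinates, and the monomials are rationally independent. Applying this to the image and kernel of the projection gives $s_b\le mv_b+m'w_b$. Therefore

$$Q_b^{r(n_b-s_b)}\ge\rho^{\,a_b(M_b-v_b)+a_b'(N_b-w_b)}.\tag{16}$$

For $y>0$, define two functions, both zero where not specified:

- $e_1(y)=M$ for $y\le1-\alpha$, and $e_1(y)=v_1+v_2$ for $(1-\alpha)^+<y\le1$;
- $e_2(y)=w_1+w_2$ for $y\le\alpha$.

Put $e=e_1+e_2$ and $\varphi=\int_0^\infty\min(N,e(y))\,dy$. It is claimed that

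$$F\ge C^{-1}(\Lambda_1\Lambda_2)^{-A}\rho^\varphi,\tag{17}$$

with $A$ independent of $r$.

First fix the subspaces. Choose a basis of $\mathcal E_1\oplus\mathcal E_2$ adapted to the above projection and defined over the field generated by the cross gains. Its images under $\mathbf G$, and the columns of $\rho^{(1-\alpha)/2}\mathbf H$, have the form

$$\rho^{y/2}\big([\mathbf H\ \ \mathbf I]\mathbf u+o(1)\big),$$

where each $\mathbf u$ is defined over that field. The vectors $\mathbf u$ with exponent at least $y>0$ span a space of dimension $e(y)$. The entries of $\mathbf H$ are algebraically independent over the field, so the image of this space has dimension $\min(N,e(y))$. Selecting independent images in decreasing order of exponent shows that $F=\Omega(\rho^\varphi)$.

By the Cauchy–Binet formula, some minor of $\mathbf W$ therefore has a leading term of order at least $\rho^{\varphi/2}$. This minor is a power of $\rho$ times a polynomial in $\rho^{(1-\alpha)/2}$ of degree at most $N$. Its coefficients are integer polynomials in the gains, of degree at most $A$ and height at most $C(\Lambda_1\Lambda_2)^N$.

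By Lemma 4(a), the leading coefficient has modulus at least $C^{-1}(\Lambda_1\Lambda_2)^{-A}$. The leading term dominates if $\alpha=1$ or $\rho^{|1-\alpha|/2}\ge C(\Lambda_1\Lambda_2)^A$, and (17) follows. Otherwise (17), with larger $A$ and $C$, follows from $F\ge1$.

**The rate.** The small bases chosen above show that at most $(CT)^{n_b^2}$ subspaces have $\Lambda_b\le T$. For a sufficiently large $r$ of size $A$, the bounds (14)–(17) can thus be summed over all pairs $(\mathcal S_1,\mathcal S_2)$. By (13),

$$h(\tilde{\mathbf y}\mid\theta)\ge L\min_{v_b,w_b}\Big\{\varphi+\sum_b\big[a_b(M_b-v_b)+a_b'(N_b-w_b)\big]\Big\}-A.\tag{18}$$

Define two further functions, again zero where not specified:

- $o_1(y)=M$ for $0<y\le1-\alpha$, and $o_1(y)=\sum_bM_b\mathbf 1\{1-y<a_b\}$ for $(1-\alpha)^+<y\le1$;
- $o_2(y)=\sum_bN_b\mathbf 1\{\alpha-y<a_b'\}$ for $0<y\le\alpha$.

The sum over $b$ in (18) is at least $\int_0^\infty[(o_1-e_1)^++(o_2-e_2)^+]\,dy$. Since $e$ is nonincreasing, there is $c\ge0$ with $e\ge N$ on $(0,c)$ and $e<N$ on $(c,\infty)$. The expression in braces is therefore at least

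$$Nc+\int_c^\infty(o_1+o_2)\,dy .$$

Subtracting $\sum_bN_ba_b'=\int_0^\infty o_2\,dy$, as in (12), leaves

$$\int_c^\infty o_1\,dy+\int_0^c(N-o_2)\,dy .$$

This equals $V(1-c)+U'(c)$ if $c\le1$, and is at least $U'(1)$ otherwise. Hence (11) holds. ∎
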